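\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cl}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Ptime}{\cl{P}\xspace}
\newcommand{\NP}{\cl{NP}\xspace}
\newcommand{\FPT}{\cl{FPT}\xspace}
\newcommand{\Wone}{\cl{W[1]}\xspace}
\newcommand{\Wtwo}{\cl{W[2]}\xspace}
\newcommand{\QDS}{\textsc{$Q$-Intersection Dominating Set}\xspace}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mypara}[1]{\vspace{10pt}\noindent\textbf{\sffamily #1}}

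\title{Dominating Set on Translates of a Pattern:\\ A Trichotomy in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Berg, Kisfaludi-Bak and Woeginger classified the complexity of Dominating Set on intersection graphs of translates of a fixed pattern $Q$ on the real line. We extend their classification to higher dimensions and answer the three questions they left open.
\begin{itemize}
\item Let $Q$ be any compact semi-algebraic set in the plane, or a finite union of convex or planar compact semi-algebraic sets in any dimension. Then the problem is in FPT if $Q$ is covered by finitely many parallel lines, and it is W[1]-complete otherwise. It is NP-complete except in the known polynomial cases, where $Q$ lies on a single line. The criterion does not extend to all curved patterns in $\Reals^3$: an arc of the twisted cubic gives a problem in FPT.
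\item Dominating Set, Hitting Set and Set Cover are contained in W[1] whenever the VC-dimension is bounded. This also answers a question of Bringmann, Kozma, Moran and Narayanaswamy.
\end{itemize}
\end{abstract}

\section{Introduction}

For a vertex $v$ of a graph, let $N[v]$ consist of $v$ and its neighbors. The dominating set problem asks whether $k$ of these closed neighborhoods cover all vertices. With $k$ as the parameter it is \Wtwo-complete~\cite{FG}. On geometric intersection graphs its complexity depends on the shape of the objects. Marx~\cite{Marx} proved \Wone-hardness for unit disks and unit squares, and Fellows, Hermelin, Rosamond and Vialette~\cite{FHRV} proved \Wone-completeness for pairs of intervals.

De Berg, Kisfaludi-Bak and Woeginger~\cite{BKW} considered translates of one fixed pattern~$Q$. Their main theorem concerns finite unions of points and closed intervals in $\Reals^1$. The problem is in \Ptime if $Q$ contains an interval, or if all \emph{distance ratios} $|q_1-q_2|/|q_3-q_4|$ of points of $Q$ are rational. Otherwise it is \NP-complete and in \FPT. In higher dimensions they proved containment in \Wone for semi-algebraic objects of constant complexity, and \Wone-hardness for translates of a simple polygon. They left three cases open: two unit intervals on a line whose distance is part of the input, two disjoint perpendicular segments, and $n$ translates of a regular $n$-gon. We know of no later work on these cases.

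\mypara{Our contribution.}
A \emph{pattern} is a non-empty compact semi-algebraic set $Q\subseteq\Reals^d$, defined by polynomials with integer coefficients. An instance of \QDS consists of an integer $k$ and a set $P$ of $n$ points. It asks whether the intersection graph of the translates $p+Q$, $p\in P$, has a dominating set of size at most $k$. We identify a translate with its point $p$. Throughout the paper we write
\[ D:=Q-Q=\{q-q' \mid q,q'\in Q\}. \]
Two distinct points are adjacent exactly when their difference lies in $D$.

\begin{remark}[Representation of numbers]
As in~\cite{BKW}, the input coordinates belong to a fixed finite extension $K\subseteq\Reals$ of the rationals. The upper bounds hold for every $K$. The lower bounds hold once $K$ contains certain algebraic numbers, finitely many, that depend only on $Q$.
\end{remark}

We call a pattern \emph{tame} if it is a finite union of patterns each of which is convex or lies in a two-dimensional plane. Every pattern in $\Reals^1$ or $\Reals^2$ is tame, and so is every pattern in $\Reals^d$ that is a finite union of polytopes and balls. Our main result is a complete classification of the tame patterns.

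\begin{theorem}\label{thm:main}
Let $Q\subseteq\Reals^d$ be a tame pattern. Then \QDS is
\begin{enumerate}[label=(\roman*)]
\item in \Ptime, if $Q$ lies on one line and either contains an interval or has only rational distance ratios;
\item \NP-complete and in \FPT, if (i) does not apply and $Q$ is covered by finitely many parallel lines;
\item \NP-complete and \Wone-complete, if $Q$ is not covered by finitely many parallel lines.
\end{enumerate}
In case (iii) there is no $f(k)\,n^{o(\sqrt k)}$ algorithm for any computable $f$, unless the Exponential Time Hypothesis (ETH) fails.
\end{theorem}

For $d=1$ this is the theorem of~\cite{BKW}, and part~(i) is derived from it. Part~(iii) shows that two perpendicular segments give a \Wone-complete problem, which settles the second open case. The algorithm behind part~(ii) allows the pattern to be part of the input, and so it settles the first one.

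\begin{theorem}\label{thm:fpt}
Let $Q\subseteq\Reals^d$, with $d$ fixed, be given in the input as a union of $t$ points and mutually parallel closed segments. Then \QDS can be solved with $O\big((kt^2+2)!\cdot n+n\log n\big)$ arithmetic operations.
\end{theorem}

For two unit intervals the bound is $2^{O(k\log k)}n+O(n\log n)$, whatever their distance. The dependence on $t$ cannot be made polynomial unless $\FPT=\Wtwo$, since finite patterns of unbounded size realize all graphs~\cite{BKW}.

Containment in \Wone turns out to need no geometry.

\begin{theorem}\label{thm:vc}
For every fixed $\delta$, Set Cover and Hitting Set on set systems of VC-dimension at most $\delta$ are in \Wone. So is Dominating Set on graphs whose closed neighborhoods form such a system.
\end{theorem}

Bringmann, Kozma, Moran and Narayanaswamy~\cite{BKMN} proved that Hitting Set and Set Cover are \Wone-hard for $\delta=2$, and asked whether Hitting Set is \Wtwo-hard for some fixed $\delta$. By Theorem~\ref{thm:vc} it is \Wone-complete for all $\delta\geq2$, so the answer is negative unless $\Wone=\Wtwo$. The theorem also places the third open case of~\cite{BKW} in \Wone (Corollary~\ref{cor:w1}).

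Finally, one would like to remove the word ``tame'' from Theorem~\ref{thm:main}. Our proofs use it only for the parameterized lower bounds in~(iii). For these it cannot be removed unless $\FPT=\Wone$, already in the lowest dimension that has non-tame patterns.

\begin{theorem}\label{thm:cubic}
For $Q=\{(t,t^2,t^3)\mid 0\leq t\leq1\}$, which is not covered by finitely many parallel lines, \QDS can be solved in $k^{O(k)}n^{O(1)}$ time.
\end{theorem}

We use two standard facts about semi-algebraic sets~\cite{BPR}.
\begin{enumerate}[label=(S\arabic*)]
\item A set defined by a first-order formula over the reals is semi-algebraic and has finitely many connected components. If it is non-empty and the constants in the formula are algebraic, then it contains a point with algebraic coordinates.
\item A semi-algebraic subset of a plane with empty interior lies in the zero set of a non-zero polynomial. It is a finite union of points and smooth arcs, and near all but finitely many of its points it coincides with a single smooth arc.
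\end{enumerate}
In particular $D$ is a compact semi-algebraic set with $D=-D$. Hence the intersection graph can be computed in polynomial time, and the problem is in \NP.

\section{Patterns on parallel lines}

In this section we locate the border between \Ptime and \NP-completeness for all patterns, and then prove Theorem~\ref{thm:fpt}.

\begin{lemma}\label{lem:np}
Let $Q$ be any pattern. If $Q$ satisfies the condition of Theorem~\ref{thm:main}(i), then \QDS is in \Ptime. Otherwise it is \NP-hard.
\end{lemma}

\begin{proof}
If $Q$ lies on a line, then adjacent points lie on a common line parallel to it. The instance therefore splits into independent one-dimensional instances, and the first claim follows from the theorem of~\cite{BKW} quoted in the introduction.

Suppose that the condition fails. If $Q$ is not collinear, let $\Pi$ be the real span of two linearly independent vectors of $D$. If $Q$ is collinear, then it is finite and $D$ contains two non-zero vectors with an irrational ratio; let $\Pi$ be their span over the rationals. In both cases $\Pi$ is two-dimensional over its field and $E=D\cap\Pi$ is compact. Choose $v_1,v_2\in E$ that maximize $|\det(v_1,v_2)|$, computed in a basis of $\Pi$. By (S1) they can be taken algebraic.

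Let $iv_1+jv_2\in E$ with $i,j\in\Ints$. Taking determinants with $v_1$ and $v_2$ gives $|i|,|j|\leq1$. Moreover, $v_1+v_2$ and $v_1-v_2$ are not both in $E$, because their determinant is twice the maximum. So the points of $\Ints v_1+\Ints v_2$ induce either the square grid or the triangular grid. Dominating set is \NP-hard on the subgraphs induced by finite sets of grid points, both for the square grid~\cite{CCJ} and for the triangular grid~\cite[Appendix~A of the arXiv version]{BKW}.
\end{proof}

Our \FPT algorithm guesses the order in which the intervals of a solution cover the input. What remains is a system of monotone inequalities. Such systems are known to be tractable~\cite{JC}, and Agrawal et al.~\cite{AKLSZ} used a similar combination of guessing and monotone constraints for the art gallery problem. We include the short argument. Let $[n]=\{1,\dots,n\}$.

\begin{lemma}\label{lem:monotone}
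Consider variables $x_1,\dots,x_k\in[n]$ and $s$ constraints of the form $f(x_c)\leq g(x_{c'})$, where $f$ and $g$ are non-decreasing functions given by tables. Satisfiability can be decided in $O(kns)$ time.
\end{lemma}

\begin{proof}
Start with $x_1=\dots=x_k=n$. While some constraint $f(x_c)\leq g(x_{c'})$ is violated, decrease $x_c$ by one, and reject if it becomes~$0$. We claim that every solution $x^*$ satisfies $x^*\leq x$ coordinatewise at all times. Indeed, if this holds before a step, then $f(x^*_c)\leq g(x^*_{c'})\leq g(x_{c'})<f(x_c)$, and so $x^*_c<x_c$. Thus rejection is correct. There are at most $kn$ steps, and each takes $O(s)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Change coordinates so that the segments are parallel to the last axis, and order $\Reals^d$ lexicographically. This order is invariant under translations. The set $D$ is a union of $m=t^2$ possibly degenerate segments parallel to the last axis, and each of them is an interval $[\alpha_a,\beta_a]$ of the order. Sort the input as $p_1<\dots<p_n$. For $a\in[m]$ and $i\in[n]$ let
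\[
\ell_a(i)=|\{j\mid p_j<p_i+\alpha_a\}|,\qquad r_a(i)=|\{j\mid p_j\leq p_i+\beta_a\}|.
\]
These functions are non-decreasing, and they can be computed in $O(mn)$ time by merging. The point $p_i$ dominates $p_j$ if and only if $\ell_a(i)<j\leq r_a(i)$ for some $a$.

We claim that $p_{x_1},\dots,p_{x_k}$ form a dominating set if and only if there are distinct pairs $(c_1,a_1),\dots,(c_s,a_s)\in[k]\times[m]$ such that
\begin{equation}\label{eq:chain}
\ell_{a_1}(x_{c_1})\leq0,\qquad
\ell_{a_{h+1}}(x_{c_{h+1}})\leq r_{a_h}(x_{c_h})\quad(1\leq h<s),\qquad
n\leq r_{a_s}(x_{c_s}).
\end{equation}
If \eqref{eq:chain} holds and $j\in[n]$, take the first $h$ with $j\leq r_{a_h}(x_{c_h})$. Then $\ell_{a_h}(x_{c_h})<j$, so $p_j$ is dominated. Conversely, given a dominating set, take a pair whose index range contains $1$, then a pair whose range contains the first index to the right of the previous range, and so on. The right ends increase strictly, so the pairs are distinct, and \eqref{eq:chain} holds.

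There are $O((km)!)$ sequences of distinct pairs. For each of them we solve \eqref{eq:chain} in $O((km)^2n)$ time by Lemma~\ref{lem:monotone}, treating $0$ and $n$ as constant functions.
\end{proof}

\begin{remark}
The sorted adjacency matrix changes its value only along $2t^2$ monotone staircases. The theory of twin-width~\cite{BKTW} therefore offers another route to fixed-parameter tractability. We do not use it.
\end{remark}

\section{Higher dimensional shapes: \FPT vs.\ \Wone}

We first prove containment in \Wone and then \Wone-hardness. The twisted cubic is treated at the end of the section.

\mypara{Containment in \Wone.}
Like~\cite{BKW}, we count covered elements with the help of a lookup table, and we rely on the following machine characterization.

\begin{theorem}[\cite{FG}]\label{thm:ram}
A parameterized problem is in \Wone if and only if it is decided by a nondeterministic RAM program with the following properties, for some computable $f,g$ and some polynomial $p$. On inputs of size $n$ with parameter $k$, the number of steps, the addresses used and the numbers stored are at most $f(k)p(n)$. All nondeterministic steps are among the last $g(k)$ steps.
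\end{theorem}

Such a program can add, subtract, compare, address registers indirectly, and guess a number below a stored bound, each in one step. The table in~\cite{BKW} is indexed by the cells of a geometric decomposition. Ours holds only the sizes of intersections of boundedly many sets. Larger intersections are recovered by an identity that underlies the linear-algebra proofs of the Sauer--Shelah lemma~\cite{Smo}. Related inclusion--exclusion formulas for balls appear in~\cite{AE}.

Call sets $F_1,\dots,F_r\subseteq X$ \emph{independent} if for every $A\subseteq[r]$ some element of $X$ lies in exactly those $F_i$ with $i\in A$. The largest size of an independent subfamily is the VC-dimension of the dual system. It is less than $2^{\delta+1}$ if the VC-dimension is at most $\delta$~\cite[Lemma~10.3.4]{Mat}.

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
The bound on the VC-dimension can be checked in polynomial time. Hitting Set is Set Cover on the dual system, and Dominating Set is Set Cover by closed neighborhoods. So it suffices to treat Set Cover for sets $F_1,\dots,F_m\subseteq X$ of which no $r=2^{\delta+1}$ are independent.

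In the deterministic phase we go through all tuples of at most $r$ indices from $[m]$, with repetitions allowed, and store the size of the intersection of the corresponding sets. For each $r$-tuple we also store a \emph{missing} subset $A$ of its positions: no element of $X$ lies in exactly the sets at the positions in $A$. Such a subset exists by assumption (and trivially if an index is repeated). This phase takes polynomial time. We store the table as a tree of depth $r$ with arrays of child pointers, so a lookup takes $O(r)$ steps.

Now guess $j_1,\dots,j_k\in[m]$. For $T\subseteq[k]$ let $c(T)=|\bigcap_{i\in T}F_{j_i}|$, with $c(\emptyset)=|X|$. We compute all values $c(T)$ in order of increasing $|T|$. For $|T|\leq r$ we use the table. For $|T|>r$, take $U\subseteq T$ with $|U|=r$, and look up a missing subset $A\subseteq U$ for the tuple $(j_i)_{i\in U}$. By inclusion--exclusion, the sum
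\[
\sum_{A\subseteq B\subseteq U}(-1)^{|B\setminus A|}\;c\big(B\cup(T\setminus U)\big)
\]
counts the elements that lie in $F_{j_i}$ for all $i\in A\cup(T\setminus U)$ and for no $i\in U\setminus A$. It is therefore zero. The term with $B=U$ is $\pm c(T)$, and all other terms are already known. So we obtain $c(T)$ with at most $2^r$ additions and subtractions.

The number of uncovered elements is $\sum_{T\subseteq[k]}(-1)^{|T|}c(T)$, and we accept if it is zero. The number of steps from the first guess onwards is bounded by a function of $k$. If positive and negative terms are accumulated separately, all sums are at most $2^k|X|$. Theorem~\ref{thm:ram} completes the proof.
\end{proof}

\begin{corollary}\label{cor:w1}
\QDS is in \Wone for every pattern $Q$. It remains in \Wone if $Q$ is a convex polygon given in the input, and in particular for $n$ translates of a regular $n$-gon.
\end{corollary}

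\begin{proof}
The graph is computable in polynomial time, and its closed neighborhoods are the sets $P\cap(p+D)$. The translates of a fixed semi-algebraic set have bounded VC-dimension~\cite[Section~10.3]{Mat}. If $Q$ is a convex polygon then so is $D$, and the translates of a planar convex body have VC-dimension at most three~\cite{NT}.
\end{proof}

\mypara{\Wone-hardness.}
By a \emph{disk} we mean a flat two-dimensional disk of positive radius in $\Reals^d$. We prove hardness for every pattern, tame or not, whose difference set contains one.

\begin{theorem}\label{thm:hard}
If $D$ contains a disk, then \QDS is \Wone-hard. It has no $f(k)\,n^{o(\sqrt k)}$ algorithm unless ETH fails.
\end{theorem}

As in~\cite{Marx,BKW}, the points of our instances form tiny blocks around the points of a lattice, and they carry information in their offsets. The ``square-like'' shapes of~\cite{BKW} are required to turn every block into a clique, and it is observed there that this fails for two disjoint perpendicular segments. We therefore use a reduction that is correct whatever edges appear inside a block.

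Let $e_1,e_2$ be the unit vectors of $\Ints^2$. An \emph{offset system} is a finite set $V$ in which every $v$ has a \emph{block} $z(v)\in\Ints^2$ and an \emph{offset} $(o_1(v),o_2(v))\in\Ints^2$, such that $o_r(v)\neq o_r(v')$ whenever $z(v')=z(v)+e_r$. A graph on $V$ \emph{respects} the system if
\begin{itemize}
\item for $z(v')=z(v)+e_r$, the vertices $v$ and $v'$ are adjacent if and only if $o_r(v)<o_r(v')$;
\item vertices whose blocks have $\ell_1$-distance at least two are not adjacent.
\end{itemize}
Nothing is required of two vertices in the same block. The next lemma is proved in Appendix~\ref{app:tiling}, where we also define its source problem.

\begin{lemma}\label{lem:tiling}
Given a $\kappa\times\kappa$ instance of \textsc{Grid Tiling with $\leq$}, where $\kappa\geq2$, one can compute in polynomial time an offset system with polynomially bounded blocks and offsets and the following property. Every graph that respects the system has a dominating set of size at most $16\kappa^2$ if and only if the instance is solvable.
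\end{lemma}

It remains to realize offset systems by translates of $Q$. We will find two boundary points of $D$ that have different tangents and generate a lattice which otherwise avoids the two-dimensional part of $D$. The thin parts of $D$ are then avoided by a perturbation.

Let $L$ be a two-dimensional linear subspace parallel to a disk in $D$. For a coset $F$ of $L$, let $D_F$ be the closure of the interior of $D\cap F$ relative to $F$. Let $D^*$ be the union of all sets $D_F$. Then $\emptyset\neq D^*=-D^*\subseteq D$, and $D\setminus D^*$ meets every coset in a set with empty interior. Let $\nu$ be a non-zero linear functional on $L$. A point $w\in D^*$ is \emph{regular with normal $\nu$} if there is a constant $C$ such that all $h\in L$ with $|h|\leq1/C$ satisfy
\begin{equation}\label{eq:regular}
\nu(h)>C|h|^2\ \Rightarrow\ w+h\in D^*,\qquad\quad
\nu(h)<-C|h|^2\ \Rightarrow\ w+h\notin D^*.
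\end{equation}

\begin{lemma}\label{lem:regular}
Let $v$ be an extreme point of the convex hull of $D_F$, and let $\nu$ be a non-zero linear functional on $L$. Every neighborhood of $v$ contains a regular point $w\in D_F$ such that $\nu(w-v)\neq0$ and the normal of $w$ is not a multiple of $\nu$.
\end{lemma}

\begin{proof}
We work inside $F$. By (S2), the boundary of $D_F$ is a smooth arc near all but finitely many of its points. Consider such a smooth point. Locally, each side of the arc is either contained in $D_F$ or disjoint from it. Exactly one side is contained, since $D_F$ is the closure of its interior and the point is on the boundary. By Taylor's theorem the point is regular, with a normal that vanishes on the tangent direction.

Let $U$ be an open disk centered at $v$. Suppose that $\nu$ vanishes on the tangent direction at all smooth boundary points in $U$. Then $\nu(w-v)$ takes only finitely many values on the boundary points $w\in U$. After shrinking $U$, all these points lie on the line $v+\ker\nu$. This line cuts $U$ into two open half-disks, each contained in $D_F$ or disjoint from it. One of them is contained, because $v$ is in the closure of the interior of $D_F$. As $D_F$ is closed, it contains a segment with midpoint $v$, which contradicts extremality.

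So at some smooth boundary point in $U$ the tangent direction is not in $\ker\nu$. Moving slightly along the arc, we can also ensure $\nu(w-v)\neq0$.
\end{proof}

Call a linearly independent pair $(\bb_1,\bb_2)$ \emph{free} if $i\bb_1+j\bb_2\notin D^*$ for all integers $i,j$ with $|i|+|j|\geq2$.

\begin{lemma}\label{lem:frame}
There is a free pair $(\bb_1,\bb_2)$ of regular points whose normals $\nu_1,\nu_2$ are linearly independent.
\end{lemma}

\begin{proof}
\emph{Case 1: $D_L\neq\emptyset$.} Among the linearly independent pairs in $L$, being free is an open condition. Indeed, $D_L$ is compact, so near a given pair only finitely many $(i,j)$ matter. It is therefore enough to find a free pair $(\bb_1,v)$ in which $\bb_1$ is regular and $v$ is an extreme point of the convex hull of $D_L$. Lemma~\ref{lem:regular}, applied with $\nu=\nu_1$, then provides $\bb_2$ close to $v$.

Choose $v_1,v_2\in D_L$ that maximize $|\det(v_1,v_2)|$; this is the usual choice of an Auerbach basis. The function is convex in each argument, so we may take both to be extreme points. Use coordinates $(x,y)$ on $L$ in which $v_1=(1,0)$ and $v_2=(0,1)$. By maximality, $D_L\subseteq[-1,1]^2$. If neither $(1,1)$ nor $(1,-1)$ is in $D_L$, then $(v_1,v_2)$ is free. In that case we take $v=v_2$ and a regular point $\bb_1$ close to $v_1$.

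Otherwise we may assume $(1,1)\in D_L$, after replacing $v_2$ by $-v_2$ if necessary. Maximality now confines $D_L$ to the hexagon given by $|x|,|y|,|x-y|\leq1$. Its vertices $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$ belong to $D_L$, so they are extreme points. By Lemma~\ref{lem:regular} there are regular points $\bb_1$ arbitrarily close to $v_1$ with non-zero $y$-coordinate. Let $v=(0,1)$ if this coordinate is positive, and $v=(-1,-1)$ if it is negative. For either choice, the only points $iv_1+jv$ in the hexagon with $|i|+|j|\geq2$ are $\pm(v_1+v)$. So if $\bb_1$ is close enough to $v_1$, only the points $\pm(\bb_1+v)$ need to be checked. They satisfy $|y|>1$, and hence $(\bb_1,v)$ is free.

\emph{Case 2: $D_L=\emptyset$.} Consider the cosets $F$ with $D_F\neq\emptyset$. Their distances from the origin are positive and bounded. Choose $F$ whose distance exceeds half the supremum. Then $D_{jF}=\emptyset$ for every integer $j\neq\pm1$, where $jF$ is the multiple of $F$ in $\Reals^d/L$.

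Let $\Delta$ be the diameter of $D_F$. The endpoints of a diameter are extreme points. Applying Lemma~\ref{lem:regular} to both of them gives regular points $\bb_1,\bb_2\in D_F$ with independent normals and $|\bb_1-\bb_2|>\Delta/2$. They are linearly independent, since $0\notin F$.

Suppose that $i\bb_1+j\bb_2\in D^*$ with $|i|+|j|\geq2$. This point lies in $(i+j)F$, so $i+j=\pm1$. By symmetry we may assume $i+j=1$ and $j\geq2$. Then $\bb_1+j(\bb_2-\bb_1)$ is a point of $D_F$ at distance more than $\Delta$ from $\bb_1$, a contradiction.
\end{proof}

By (S1), the subspace $L$ and all objects chosen in this proof can be taken algebraic. They depend only on $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take the offset system $V$ of Lemma~\ref{lem:tiling}, and let $M\geq1$ bound the absolute values of its offsets. Take $\bb_1,\bb_2,\nu_1,\nu_2$ from Lemma~\ref{lem:frame}, and let $\bu_1,\bu_2$ be the basis of $L$ dual to $\nu_1,\nu_2$. Put $\eps=c/M^2$, where $c>0$ is a sufficiently small rational that depends only on $Q$. We represent $v\in V$ by the point
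\[
p(v)=z_1(v)\bb_1+z_2(v)\bb_2+h(v),\qquad
h(v)=\eps\sum_{r=1}^2\big(o_r(v)+\xi_r(v)\big)\bu_r,
\]
where the perturbation $\xi(v)\in[0,\frac12]^2$ is chosen below.

We first determine which differences lie in $D^*$. Let $v,v'\in V$ and $h=h(v')-h(v)$. Then $|h|=O(\eps M)=O(c)$, so we may assume $|h|<1$. Only finitely many points of the lattice $\Ints\bb_1+\Ints\bb_2$ are within distance $1$ of $D$; call them \emph{near}.
\begin{itemize}
\item Let $z(v')=z(v)+e_r$, so that $p(v')-p(v)=\bb_r+h$. The number $\nu_r(h)$ has the sign of $o_r(v')-o_r(v)$, and $|\nu_r(h)|\geq\eps/2$. On the other hand $|h|^2=O(\eps^2M^2)=O(c\eps)$. For small $c$, \eqref{eq:regular} shows that $p(v')-p(v)\in D^*$ if and only if $o_r(v)<o_r(v')$.
\item Let $z(v')-z(v)=(i,j)$ with $|i|+|j|\geq2$, and let $F$ be the coset of $w=i\bb_1+j\bb_2$. Since the pair is free, $w$ lies outside the compact set $D_F$. Only near points $w$ matter, so for small $c$ we get $p(v')-p(v)=w+h\notin D^*$.
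\end{itemize}

Next we make sure that no difference lies in $D\setminus D^*$. For each near point $w$, the set $\{h\in L\mid w+h\in D\setminus D^*\}$ has empty interior. By (S2) it lies in the zero set of a non-zero polynomial on $L$, whose coefficients can be taken algebraic. Let $g$ be the product of $\nu_1$ and all these polynomials. It depends only on $Q$; let $\rho$ be its degree.

We choose the perturbations one vertex at a time. For the current vertex $v'$ we require $g(h(v')-h(v))\neq0$ for all earlier vertices $v$. The product of these expressions is a non-zero polynomial in $\xi(v')$ of degree less than $\rho|V|$. It cannot vanish on the whole grid
\[
\Big\{\tfrac{i}{2\rho|V|}\ \Big|\ i=0,\dots,\rho|V|\Big\}^2,
\]
so we find $\xi(v')$ in polynomial time by trying all grid points.

The factor $\nu_1$ makes the points within a block distinct. The other factors, and the symmetry of $D\setminus D^*$, ensure that two points are adjacent exactly when their difference is in $D^*$. Thus the intersection graph respects the offset system. Lemma~\ref{lem:tiling} now gives a polynomial-time reduction with $k=16\kappa^2$, and both claims follow from Theorem~\ref{thm:gt} in the appendix.
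\end{proof}

We can now complete the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:np} gives the claims about \Ptime and \NP. A pattern covered by finitely many parallel lines is a finite union of points and parallel closed segments, so Theorem~\ref{thm:fpt} gives the rest of~(ii). By Corollary~\ref{cor:w1} and Theorem~\ref{thm:hard}, it remains to show that $D$ contains a disk in case~(iii).

If $Q$ contains two non-parallel segments, then their difference is a parallelogram in $D$. Assume that it does not. Then every convex piece of $Q$ is a point or a segment. Every planar piece has empty interior in its plane, so it is a finite union of points and smooth arcs. If all these arcs were straight, $Q$ would be covered by finitely many parallel lines. Hence $Q$ contains a planar arc $\gamma$ with non-parallel tangents at two parameters $s_0$ and $t_0$. The map $(s,t)\mapsto\gamma(s)-\gamma(t)$ takes its values in a plane and has rank two at $(s_0,t_0)$. Its image lies in $D$ and contains a disk.
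\end{proof}

\mypara{The twisted cubic.}
From now on $\gamma(t)=(t,t^2,t^3)$ and $Q=\gamma([0,1])$. We show that the intersection graphs contain no long semi-ladders. Dominating set is known to be in \FPT on such graphs~\cite{FPST,Gui}; see~\cite{CMR} for a recent extension.

\begin{lemma}\label{lem:nine}
Let $u,v,v'$ be distinct vertices such that $u$ and $v$ are not adjacent. Then $|N[u]\cap N[v]\cap N[v']|\leq9$.
\end{lemma}

\begin{proof}
Translate so that $u=0$, and write $v=(\alpha,\beta,\zeta)$. Then $v\notin D$. Let $\Phi(a,b,c)=4ac-3b^2-a^4$. Substitution shows that $\Phi(\gamma(s)-\gamma(t))=0$ for all $s,t$, so $\Phi$ vanishes on $D$. Conversely, a zero $(a,b,c)$ of $\Phi$ with $a\neq0$ equals $\gamma(s)-\gamma(t)$ for exactly one real pair $(s,t)$, given by $s-t=a$ and $s+t=b/a$. Expanding, we obtain
\begin{align*}
G_v(s,t)&:=\Phi\big(\gamma(s)-\gamma(t)-v\big)=(s-t)H_v(s,t)+\Phi(v),\quad\text{where}\\
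H_v(s,t)&:=-12\alpha st+6\beta(s+t)-6\alpha^2(s-t)+4(\alpha^3-\zeta).
\end{align*}
The coefficients of $G_v$ determine $v$, and $G_0=0$. Let $x\in N[0]\cap N[v]\cap N[v']$. Since $v\notin D$, both $x$ and $x-v$ are non-zero elements of $D$. So $x=\gamma(s)-\gamma(t)$ with distinct $s,t\in[0,1]$, and $G_v(s,t)=G_{v'}(s,t)=0$.

\emph{Case 1: $\Phi(v)=0$.} We show that no such $x$ exists. We have $H_v(s,t)=0$. If $\alpha=0$, then $\beta=0$ and $H_v=-4\zeta\neq0$, a contradiction. Otherwise $v=\gamma(s_0)-\gamma(t_0)$ for some reals $s_0,t_0$, and $H_v=-12\alpha(s-s_0)(t-t_0)$. If $s=s_0$, then $x-v=\gamma(t_0)-\gamma(t)$. This is a non-zero element of $D$, so $t_0\in[0,1]$ by uniqueness. If $t=t_0$, then $x-v=\gamma(s)-\gamma(s_0)$, and so $s_0\in[0,1]$. Either way $s_0,t_0\in[0,1]$, which contradicts $v\notin D$.

\emph{Case 2: $\Phi(v)\neq0$.} Then $(\alpha,\beta)\neq(0,0)$, so $G_v$ has degree two or three. We claim that it is irreducible over $\mathbb{C}$. If not, it vanishes on a complex line. On this line $(s-t)H_v$ is a non-zero constant, so both factors are constant. The line thus has the form $s=t+\eta$, and
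\[ H_v(t+\eta,t)=-12\alpha t^2+12(\beta-\alpha\eta)t+\text{const} \]
is constant. This forces $\alpha=\beta=0$, a contradiction.

Next we claim that $G_v$ does not divide $G_{v'}$. Write $v'=(\alpha',\beta',\zeta')$ and suppose $G_{v'}=\lambda G_v$ for a polynomial $\lambda$. If $\alpha\neq0$, then $\lambda$ is a constant, and the cubic and quadratic parts give $\alpha'=\lambda\alpha$ and $\alpha'^2=\lambda\alpha^2$. If $\alpha=0$, then the leading part $6\beta(s-t)(s+t)$ of $G_v$ divides the cubic part $-12\alpha'st(s-t)$ of $G_{v'}$. Hence $\alpha'=0$ and $\lambda$ is again a constant, and the quadratic and constant parts give $\beta'=\lambda\beta$ and $\beta'^2=\lambda\beta^2$. In both cases $\lambda\in\{0,1\}$, which means $v'\in\{0,v\}$, a contradiction.

So $G_v$ and $G_{v'}$ are coprime. By B\'ezout's theorem they have at most nine common zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
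A \emph{semi-ladder} of length $m$ is a sequence of vertex pairs $(a_1,b_1),\dots,(a_m,b_m)$ with $b_i\notin N[a_i]$ for all $i$, and $b_j\in N[a_i]$ for all $j<i$. The definition implies that the $a_i$ are distinct and that the $b_i$ are distinct.

Suppose there is a semi-ladder of length $22$. The ten vertices $a_{13},\dots,a_{22}$ lie in $N[b_j]$ for every $j\leq12$, so $b_1,\dots,b_{12}$ form a clique by Lemma~\ref{lem:nine}. Now $a_{11}$ is outside $N[b_{11}]$, so $a_{11},b_{11},b_{12}$ are distinct and the first two are not adjacent. Yet their closed neighborhoods all contain $b_1,\dots,b_{10}$. This contradicts Lemma~\ref{lem:nine}.

We finish with a branching form of the semi-ladder algorithm of~\cite{FPST}. Maintain sets $B_1,\dots,B_k$, initially empty. For each $i$ pick a vertex $x_i$ with $B_i\subseteq N[x_i]$, and abandon the branch if there is none. If $x_1,\dots,x_k$ dominate the graph, accept. Otherwise pick an undominated vertex $b$ and branch on the set $B_i$ to which it is added. If $y_1,\dots,y_k$ is a solution, then some branch keeps $B_i\subseteq N[y_i]$ for all $i$ and is never abandoned. Along any branch, the pairs $(x_i,b)$ recorded when $B_i$ grows form a semi-ladder. Hence $|B_i|\leq21$, and the search tree has depth at most $21k$.
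\end{proof}

\section{Conclusion}

For every compact semi-algebraic pattern we have determined whether dominating set is polynomial or \NP-complete. For the tame patterns, which include all planar and all polyhedral ones, we have also shown that it is in \FPT or \Wone-complete according to whether finitely many parallel lines cover the pattern. This criterion fails for curves in space, and we do not have a replacement for it. The following questions remain open.
\begin{itemize}
\item Which non-tame patterns give a problem in \FPT? Theorem~\ref{thm:hard} leaves only those for which $Q-Q$ contains no disk.
\item For which patterns in Theorem~\ref{thm:main}(iii) is the exponent $\sqrt k$ of the lower bound optimal?
\end{itemize}

\appendix

\section{From grid tiling to offset systems}\label{app:tiling}

An instance of \textsc{Grid Tiling with $\leq$} consists of non-empty sets $S_{a,b}\subseteq[n]^2$ for $a,b\in[\kappa]$. The task is to choose $s_{a,b}\in S_{a,b}$ so that the first coordinate of $s_{a,b}$ is non-decreasing in $a$ for each $b$, and the second coordinate is non-decreasing in $b$ for each $a$.

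\begin{theorem}[\cite{MS}; see {\cite[Section~14.4]{Cygan}}]\label{thm:gt}
\textsc{Grid Tiling with $\leq$} is \Wone-hard with parameter $\kappa$. Unless ETH fails, it has no $f(\kappa)\,n^{o(\kappa)}$ algorithm for any computable $f$.
\end{theorem}

We represent each cell by a ring of sixteen blocks, in which a cycle of inequalities enforces a consistent choice. This ring is due to Marx~\cite{Marx}. To make the edges inside the blocks irrelevant, we attach a forced dominator to every block from which a vertex is selected, and we rule out cheating by a counting argument.

\mypara{The blocks.}
Let $N=n^2$, and let $\phi\colon[n]^2\to[N]$ be a bijection. We first give every vertex a \emph{label} in $\{0,\dots,2N+1\}^2$, and later derive the offsets from the labels. For the cell $(a,b)$ let $c=(6a,6b)$.

\emph{Selector blocks.} There is a selector block at $c+(\alpha,\beta)$ for each $(\alpha,\beta)\in\{-2,0,2\}^2\setminus\{(0,0)\}$. It has one vertex for each $s=(s_1,s_2)\in S_{a,b}$. This vertex has label $(2\lambda_1,2\lambda_2)$, where
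\[
\lambda_1=\begin{cases}\phi(s)&\text{if }\beta=-2,\\ s_1&\text{if }\beta=0,\\ N+1-\phi(s)&\text{if }\beta=2,\end{cases}
\qquad
\lambda_2=\begin{cases}N+1-\phi(s)&\text{if }\alpha=-2,\\ s_2&\text{if }\alpha=0,\\ \phi(s)&\text{if }\alpha=2.\end{cases}
\]
We define an auxiliary graph $H$ on the $8\kappa^2$ selector blocks. The eight blocks of a cell form a cycle along the boundary of their square. In addition, $c+(2,0)$ is joined to $c+(4,0)$ if $a<\kappa$, and $c+(0,2)$ is joined to $c+(0,4)$ if $b<\kappa$. The graph $H$ is connected and has minimum degree at least two. Since $\kappa\geq2$, it has a vertex of degree three.

\emph{Test blocks.} Every edge of $H$ joins two blocks $z$ and $z+2e_r$. At its midpoint $z+e_r$ we put a test block. It has one vertex with label $(t,t)$ for each odd $t\in\{1,3,\dots,2N+1\}$.

\emph{Hubs and leaves.} Every selector block has a hub and a leaf. These are blocks with a single vertex of label $(0,0)$. The selector $c+(2,0)$ has its hub at $c+(1,0)$ and its leaf at $c+(1,1)$. The selector $c+(2,2)$ has its hub at $c+(3,2)$ and its leaf at $c+(3,1)$. For the other six selectors, rotate these positions about $c$ by multiples of $90^\circ$.

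No two blocks coincide. To see this, consider the positions modulo $6$, with representatives in $\{-2,\dots,3\}^2$. The ring occupies the positions of maximum norm two, and the test blocks between cells are at $(3,0)$ and $(0,3)$. The inner hubs and leaves occupy the eight positions of maximum norm one. The outer ones are at $(3,\pm1)$, $(3,\pm2)$, $(\pm1,3)$ and $(\pm2,3)$.

\mypara{The offsets.}
For $r\in\{1,2\}$, define $\sigma_r\colon\Ints^2\to\Ints$ by $\sigma_r(z)=0$ when $z_r=0$, and
\[
\sigma_r(z+e_r)-\sigma_r(z)=\begin{cases}
0&\text{if $z,z+e_r$ are a selector and a test block,}\\
2N+2&\text{if they are a selector and its hub, or a hub and its leaf,}\\
-(2N+2)&\text{otherwise.}
\end{cases}
\]
In the first two lines the two blocks may occur in either order. The offset $o_r(v)$ is the $r$-th coordinate of the label of $v$ plus $\sigma_r(z(v))$. All offsets have absolute value $O(\kappa N)$. The inequality $o_r(v)\neq o_r(v')$ required of an offset system holds by parity in the first case, and by the size of the shift in the other two.

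The second case joins the two blocks completely, and the third leaves no edge between them. Hence every graph that respects the system has the following properties.
\begin{enumerate}[label=(\alph*)]
\item A leaf is adjacent only to its hub. The other neighbors of the hub are exactly the vertices of its selector block.
\item Consider the test block between $z$ and $z+2e_r$. Its vertex $t$ is adjacent to $v$ in block $z$ if and only if $2\lambda_r(v)<t$, and to $v'$ in block $z+2e_r$ if and only if $t<2\lambda_r(v')$. It has no further neighbors outside its own block.
\end{enumerate}
By (b), the vertices $v$ and $v'$ together dominate the test block if and only if
\begin{equation}\label{eq:test}
\lambda_r(v)\leq\lambda_r(v').
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Fix any graph that respects the system. Given a solution $(s_{a,b})$, take all hubs, and take the vertex $s_{a,b}$ in each selector block of the cell $(a,b)$. These are $16\kappa^2$ vertices. The hubs dominate all hubs, leaves and selector blocks. Condition~\eqref{eq:test} holds with equality on the edges of $H$ inside a cell. On the edges between cells it is the corresponding constraint of the tiling problem. So the test blocks are dominated too.

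Conversely, let $Z$ be a dominating set with $|Z|\leq16\kappa^2$. By (a), $Z$ contains the hub or the leaf of each selector. So at most $8\kappa^2=|V(H)|$ of its vertices lie in selector and test blocks.

Let $U\subseteq V(H)$ be the set of selector blocks that contain no vertex of $Z$, and let $\mu$ be the number of edges of $H$ with an endpoint in $U$. In the test block between $z$ and $z+2e_r$, the vertex $2N+1$ has outside neighbors only in $z$, and the vertex $1$ has outside neighbors only in $z+2e_r$. Hence $Z$ meets the test block of each of these $\mu$ edges. This gives $|V(H)|-|U|+\mu\leq|V(H)|$, that is, $\mu\leq|U|$. On the other hand,
\[
2\mu=\sum_{z\in U}\deg_H(z)+\big(\text{number of edges of $H$ leaving $U$}\big).
\]
If $U\neq\emptyset$, the right-hand side exceeds $2|U|$: all degrees are at least two, and either an edge leaves $U$, or $U=V(H)$ contains a vertex of degree three. Therefore $U=\emptyset$.

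It follows that $Z$ has exactly one vertex in every selector block and none in any test block. So \eqref{eq:test} holds on every edge of $H$. By the definition of $\lambda_1$ and $\lambda_2$, the value $\phi(s)$ of the selected element does not decrease as we go counterclockwise around the cycle of a cell. Thus all eight blocks of the cell $(a,b)$ select the same element $s_{a,b}$. Condition~\eqref{eq:test} on the edges between cells says that these elements solve the tiling instance.
\end{proof}

\end{document}
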